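\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsthm}
\usepackage[tbtags]{amsmath}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\eps}{\varepsilon}

\newcounter{prg}
\newcommand{\prg}[1]{\stepcounter{prg}\par\bigskip\noindent{\bf\theprg.\ #1}}

\newtheorem{teo}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{claim}{Claim}

\begin{document}
\title{A lower bound theorem for polar pairs of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract.}
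We find the least possible number of vertices of a $d$-dimensional polytope in terms of the Picard numbers of its normal fan and of its face fan. This extends Barnette's lower bound theorem to arbitrary polytopes, and bounds the Picard number of a Gorenstein toric Fano variety in terms of its Picard stage, in answer to a question of Z.~He.}

\bigskip

\noindent{\bf Introduction.}
Picard numbers of toric Fano varieties which are not $\mathbb{Q}$-factorial have recently received much attention: see \cite{he1,he2,henill}, and \cite{eik1,eik2} for earlier work. Some results pass unchanged from the $\mathbb{Q}$-factorial case to the general one, for instance the bound $\rho\leq 2d$ for Gorenstein toric Fano $d$-folds \cite{cas,henill}. However, the Picard number is no longer determined by the number of rays of the fan, and one would like to know how it is constrained by the face numbers.

Let $Q\subset\R^d$ be a polytope of dimension $d\geq 3$ with the origin in its interior, $Q^*$ its polar, and $f_k=f_k(Q)$ the number of its $k$-dimensional faces.
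\begin{defi}
The \emph{Picard number} $\rho(Q)$ is the dimension of the space of functions which are linear on every cone of the normal fan of $Q$, modulo linear functions. We set $\rho^*(Q)=\rho(Q^*)$.
\end{defi}
In convex geometry, $\rho(Q)$ is known as the dimension of the cone of weak Minkowski summands of $Q$, up to translation \cite{mcmullen}. When $Q$ is rational, its normal fan and its face fan define projective toric varieties $X$ and $Y$, with $\rho_X=\rho(Q)$ and $\rho_Y=\rho^*(Q)$. When $Q$ is reflexive, $X$ and $Y$ form a polar pair of Gorenstein toric Fano varieties. Exchanging $Q$ and $Q^*$, we can arrange that $f_0\leq f_{d-1}$, and then the integer
\[ \eps=f_0-d+1-\rho_X-\rho_Y \]
is called the \emph{Picard stage} of the pair. For reflexive polytopes, Z.~He showed that $\eps\geq0$, with equality exactly when $Q$ is simplicial (\cite{he1}, theorem 1.1). In \cite{he2} he classified the case $\eps=1$, finding that $\rho_X=1$ unless $d=3$, and asked how fast $\rho_X$ can grow with $\eps$. We prove:

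\begin{thm}[theorem \ref{main}, propositions \ref{stage} and \ref{faces}]
Let $Q$ be a polytope of dimension $d\geq3$, and write $\rho=\rho(Q)$, $\rho^*=\rho^*(Q)$.
\begin{enumerate}[$\bullet$]
\item We have
\[ f_0\geq(d-1)\rho+\rho^*+1\qquad\text{and}\qquad f_{d-1}\geq\rho+(d-1)\rho^*+1. \]
For every pair of positive integers $(\rho,\rho^*)$, some rational polytope attains both bounds.
\item For $1\leq k\leq d-2$ we have
\[ f_k\geq\binom{d}{k+1}\rho+\binom{d}{k}\qquad\text{and}\qquad f_k\geq\binom{d}{k+1}+\binom{d}{k}\rho^*. \]
\item If $Q$ is rational and $f_0\leq f_{d-1}$, then $\rho_X\leq 1+\eps/(d-2)$. Among rational polytopes, equality occurs for every value of $\rho_X$.
\item Among reflexive polytopes, the smallest Picard stage at which $\rho_X>1$ occurs is exactly $d-2$.
\end{enumerate}
\end{thm}

If $Q$ is simple, then $\rho=f_{d-1}-d$; if $Q$ is simplicial, then $\rho^*=f_0-d$. In these two cases the first two statements are the lower bound theorem of D.~Barnette \cite{bar1,bar2}. A different extension of that theorem to general polytopes, which concerns edges and has correction terms coming from the $2$-faces, is due to G.~Kalai \cite{kalai}. The third statement strengthens He's inequality $\eps\geq 0$ by the term $(d-2)(\rho_X-1)$, and does not need reflexivity. The first one also contains the known fact that a Minkowski decomposable polytope has at least $2d$ vertices (see \cite{py}). Dimension $3$ was studied in depth by Z.~Smilansky \cite{smil}, who proved that $\rho-\rho^*=f_0-f_2$ and that $\rho>1$ forces $f_2\leq 2f_0-7$; so the interest of our results lies mainly in the range $d\geq4$.

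The proof adapts Barnette's method of dismantling a connected system of facets while counting its external vertices (see \cite{bar1} and \cite{bron}, \S19). The facets of a non-simple polytope cannot be moved one at a time, so we replace systems of facets by suitable spaces of deformations. Then we show that the vertices obtained in this way carry independent affine relations.

The paper has three sections. Section 1 describes both Picard numbers in terms of the vertices of $Q$; section 2 introduces the spaces of deformations that we use; section 3 contains the extremal examples, and the statements and proofs of the bounds.

\prg{Deformations and Picard numbers.}
Our references are \cite{ziegler} for polytopes and \cite{fulton} for toric varieties; see \cite{kallay,mcmullen} for the relation between deformations and Minkowski summands.

Let $V$ be the set of vertices of $Q$. Faces are always non-empty, and we identify a face with its set of vertices. For a face $G$, we write $\lin G$ for the linear subspace parallel to its affine span. We will use the following standard facts. Every $k$-face lies in at least $d-k$ faces of dimension $k+1$, and every vertex lies in at least $\binom dk$ faces of dimension $k$. Two distinct $2$-faces share at most two vertices. The graph of an $m$-dimensional polytope is $m$-connected (Balinski's theorem \cite{balinski}), so that by Menger's theorem any two of its vertices are joined by $m$ internally disjoint paths.

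\begin{defi}
A \emph{deformation} of $Q$ is a map $D\colon V\to\R^d$ such that $D(u)-D(v)\in\R(u-v)$ for every edge $uv$. Deformations form a vector space $\D(Q)$.

We denote by $\A(Q)$ the space of functions $V\to\R$ whose restriction to each facet is the restriction of an affine function.
\end{defi}

A deformation assigns a linear function to each maximal cone of the normal fan, in such a way that these functions agree on the walls. Since the graph of every face is connected, they then agree on all intersections of cones. On the other hand, the normal fan of $Q^*$ consists of the cones over the faces of $Q$, and a linear function on the cone over a facet is the same thing as an affine function on that facet. Therefore
\begin{equation}\label{dims}
\dim\D(Q)=d+\rho(Q),\qquad \dim\A(Q)=d+\rho^*(Q).
\end{equation}
In particular, neither number depends on the position of the origin.

\begin{defi}
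A deformation $D$ \emph{fixes} a face $G$ if $D(v)\in\lin G$ for every $v\in G$. If $L\subseteq\D(Q)$ is a linear subspace, we say that $G$ is \emph{fixed by $L$} if it is fixed by all $D\in L$, and that it is \emph{moved by $L$} otherwise.
\end{defi}

Thus $D$ fixes a vertex $v$ if and only if $D(v)=0$, whereas the ends of a fixed edge are allowed to slide along it.

\begin{lemma}\label{fixed}
Let $L\subseteq\D(Q)$ be a linear subspace.
\begin{enumerate}[(i)]
\item A face containing a face fixed by $L$ is fixed by $L$.
\item A $k$-face moved by $L$ lies in at most one $(k+1)$-face fixed by $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $u,v\in G$ we have $D(u)-D(v)\in\lin G$, because the graph of $G$ is connected. So $D$ fixes $G$ as soon as $D(v)\in\lin G$ for one vertex $v\in G$, and this gives $(i)$. If $G\neq G'$ are $(k+1)$-faces containing the $k$-face $H$, then $\lin G\cap\lin G'=\lin H$, and this gives $(ii)$.
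\end{proof}

Finally, for $S\subseteq V$ we denote by $[S]$ the smallest subset of $V$ which contains $S$, and which contains a $2$-face whenever it contains three of its vertices. Three vertices of a polygon are affinely independent, and every $2$-face lies in a facet because $d\geq3$. Hence \emph{a function in $\A(Q)$ which vanishes on $S$ also vanishes on $[S]$.}

\prg{Cells.}
Let $L\subseteq\D(Q)$ be a linear subspace. By lemma \ref{fixed}$\,(i)$, the vertices and the edges moved by $L$ form a graph, which we denote by $\Gamma_L$.

\begin{defi}
The subspace $L$ is \emph{saturated} if it contains every deformation that fixes all the vertices and all the edges fixed by $L$.

A \emph{cell} is a non-zero saturated subspace $L$ which fixes at least one vertex, and such that $\Gamma_L$ is connected. The \emph{support} of the cell is the set of vertices of $\Gamma_L$.
\end{defi}

Every subspace $L$ is contained in a saturated one with the same graph. If $L$ is saturated, then so is the subspace of those $D\in L$ which vanish on a given set of vertices.

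\begin{lemma}\label{split}
Let $L$ be saturated and fix some vertex. Then $L=L_1\oplus\cdots\oplus L_s$, where the $L_j$ are cells and their graphs are the connected components of $\Gamma_L$.
\end{lemma}
\begin{proof}
Let $C_1,\dotsc,C_s$ be the vertex sets of the components, and let $L_j$ be the saturated space of those $D\in L$ which vanish outside $C_j$. Given $D\in L$, let $D_j$ be equal to $D$ on $C_j$ and to zero elsewhere. An edge $uv$ with $u\in C_j$ and $v\notin C_j$ is fixed by $L$, so $D_j(u)-D_j(v)=D(u)\in\R(u-v)$. Hence $D_j$ is a deformation. It fixes every vertex and every edge fixed by $D$, so $D_j\in L_j$ because $L$ is saturated. Now $D=\sum_jD_j$, and a vertex or an edge contained in $C_j$ is fixed by $D$ if and only if it is fixed by $D_j$. The statement follows.
\end{proof}

\noindent\emph{Notation:} let $C\subset V$. An edge \emph{leaves} $C$ if exactly one of its ends is in $C$, and $\partial C$ is the set of vertices of $C$ lying on such an edge. A $2$-face \emph{straddles} $C$ if it meets both $C$ and $V\smallsetminus C$, and $K(C)\subseteq V$ is the union of the $2$-faces which straddle $C$.

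\begin{lemma}\label{boundary}
Let $L$ be a cell with support $C$.
\begin{enumerate}[(i)]
\item Every vertex of $\partial C$ lies on exactly one edge leaving $C$, and all its other edges are moved by $L$. Moreover $\#\partial C\geq d$.
\item A $2$-face which straddles $C$ contains at least two edges leaving $C$, hence at least two vertices of $\partial C$.
\item Let $x\in\partial C$. Then $\{D\in L\,|\,D(x)=0\}=L_1\oplus\cdots\oplus L_s$, where $s\geq0$, the $L_j$ are cells with pairwise disjoint supports $C_j\subseteq C\smallsetminus\{x\}$, and $\sum_j\dim L_j=\dim L-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
An edge leaving $C$ contains a fixed vertex, so it is fixed. By lemma \ref{fixed}$\,(ii)$, a vertex of $C$ lies on at most one fixed edge. By Balinski's theorem at least $d$ edges leave $C$, so we get $(i)$. Part $(ii)$ follows, since the graph of a $2$-face is a cycle.

In $(iii)$, the vectors $D(x)$, $D\in L$, are parallel to the edge leaving $C$ at $x$, and they are not all zero. So the condition $D(x)=0$ defines a saturated hyperplane of $L$, to which we apply lemma \ref{split}.
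\end{proof}

\prg{Capped truncation polytopes and the lower bounds.}
Let $a,b$ be positive integers. Start from a $d$-simplex, and cut off a vertex $a-1$ times in succession. The result is a simple polytope with $d+a$ facets and $(d-1)a+2$ vertices, and at least one of its facets is a simplex. Then, $b-1$ times in succession, glue a flat enough pyramid onto a facet which is a simplex.

\begin{defi}
A polytope obtained in this way is a \emph{capped truncation polytope of type $(a,b)$}.
\end{defi}

Such a polytope can be chosen rational. Each pyramid adds one vertex and $d-1$ facets, so
\begin{equation}\label{capped}
f_0=(d-1)a+b+1,\qquad f_{d-1}=a+(d-1)b+1.
\end{equation}
Before the pyramids are added, we have $\rho=a$ and $\rho^*\geq1$. On a simplex, a deformation has the form $v\mapsto\lambda v+c$, and the same formula extends it to the apex of a pyramid over that simplex. A function which is affine on the facets can be extended to the apex by any value. Hence a capped truncation polytope of type $(a,b)$ has $\rho\geq a$ and $\rho^*\geq b$.

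\begin{teo}\label{main}
Let $Q$ be a polytope of dimension $d\geq3$. There is a set $Z$ of $(d-1)(\rho(Q)-1)$ vertices such that $[V\smallsetminus Z]=V$. Consequently
\[ f_0\geq(d-1)\rho(Q)+\rho^*(Q)+1,\qquad f_{d-1}\geq\rho(Q)+(d-1)\rho^*(Q)+1. \]
\end{teo}

\noindent\emph{Remarks:}
\begin{enumerate}[$\bullet$]
\item comparing with \eqref{capped}, we see that a capped truncation polytope of type $(a,b)$ has $\rho=a$ and $\rho^*=b$, and attains both bounds.
\item adding the two inequalities gives $\rho+\rho^*\leq(f_0+f_{d-1}-2)/d$.
\item the hypothesis $d\geq3$ is necessary, because a polygon has $\rho=\rho^*=f_0-2$.
\end{enumerate}

Theorem \ref{main} will follow from a statement about cells, which is suited to induction:

\begin{lemma}\label{key}
Let $L$ be a cell of dimension $r$, with support $C$. There exists a set $Z\subseteq C\smallsetminus\partial C$ such that
\[ \#Z=(d-1)(r-1)\qquad\text{and}\qquad Z\subseteq[\,K(C)\cup(C\smallsetminus Z)\,]. \]
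\end{lemma}

\begin{proof}[Proof of lemma \ref{key}]
We argue by induction on $r$; for $r=1$ we take $Z=\emptyset$. Let $r>1$, and write $K=K(C)$. Choose $x\in\partial C$, and let $L_j$ and $C_j$, $j=1,\dotsc,s$, be given by lemma \ref{boundary}$\,(iii)$. Set
\[ B=C\smallsetminus(C_1\cup\cdots\cup C_s),\qquad W=B\cup\partial C_1\cup\cdots\cup\partial C_s. \]
By lemma \ref{boundary}$\,(i)$, a vertex of $\partial C_j$ has only one neighbour outside $C_j$. Therefore:
\begin{equation}\tag{$\star$}\label{star}
\parbox{0.85\textwidth}{distinct edges leaving $C_j$ have distinct ends in $\partial C_j$; if such an edge is contained in $C$, then its end in $\partial C_j$ does not belong to $\partial C$.}
\end{equation}

Call an edge \emph{inner} if it is contained in $C$ and lies in at most one $2$-face straddling $C$. The $2$-faces straddling $C$ are fixed by $L$, so by lemma \ref{fixed} every edge of $\Gamma_L$ is inner. Thus $C$ is connected by inner edges.

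The sets $C_1,\dotsc,C_s$ and the singletons $\{b\}$, $b\in B$, form a partition of $C$. We can list its parts as $P_0=\{x\},P_1,\dotsc,P_m$, so that each $P_t$ with $t>0$ is joined by an inner edge to an earlier part. For each $j$, let $t(j)$ be the least index $t$ such that $P_t\neq C_j$ and $P_t$ is joined to $C_j$ by an inner edge. Then $P_{t(j)}$ comes before $C_j$ in the list.

In the first two steps we choose, for each $j$, a set
\[ Y_j\subseteq\partial C_j\smallsetminus\partial C\qquad\text{with}\qquad \#Y_j=d-1. \]

\smallskip

\noindent\emph{Step 1:} let $e$ be an inner edge leaving $C_j$, and $y$ its end in $\partial C_j$. There is a set $Y(e)\subseteq\partial C_j\smallsetminus\partial C$ of $d-1$ vertices, each lying on a $2$-face which contains $e$, such that either $y\notin Y(e)$ or $y\in K$.

\begin{proof}[Proof of step 1]
Let $G$ be a $2$-face with $e\subset G\subseteq C$. By lemma \ref{boundary}$\,(ii)$ it contains a second edge leaving $C_j$; choose one, and let $y_G$ be its end in $\partial C_j$. Two distinct $2$-faces through $e$ have no other common edge. So by \eqref{star} the vertices $y_G$ are distinct from each other and from $y$, and neither they nor $y$ belong to $\partial C$.

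The edge $e$ lies in at least $d-1$ faces of dimension $2$. If none of them straddles $C$, we take $d-1$ of the vertices $y_G$. Otherwise exactly one of them straddles $C$, so that $y\in K$, and we take $y$ together with $d-2$ of the vertices $y_G$.
\end{proof}

If $P_{t(j)}$ is one of the sets $C_i$, we choose an inner edge $e$ joining it to $C_j$, and we set $Y_j=Y(e)$. The other case needs more care, because a vertex of $B$ can have many neighbours in $C_j$.

\smallskip

\noindent\emph{Step 2:} suppose that $P_{t(j)}=\{b\}$ with $b\in B$. Then $Y_j$ can be chosen so that each of its vertices lies on a $2$-face containing $b$, and each of its vertices adjacent to $b$ belongs to $K$.

\begin{proof}[Proof of step 2]
Let $E\subseteq\partial C_j$ be the set of neighbours of $b$ in $C_j$. If $E\subseteq K$, we take $Y_j=Y(e)$ for an inner edge $e$ joining $b$ to $C_j$.

Assume now that there exists $y\in E\smallsetminus K$. The vertex $b$ has a neighbour $z\notin C_j$: if $b=x$ it has one outside $C$, and otherwise it has one in a part which comes before $\{b\}$, hence before $C_j$. Consider the graph of the vertex figure of $Q$ at $b$. Its nodes are the neighbours of $b$, and $w,w'$ are adjacent when the edges $bw$ and $bw'$ lie in a common $2$-face. The vertex figure has dimension $d-1$, so this graph contains $d-1$ internally disjoint paths from $y$ to $z$.

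On each path, let $w$ be the first node which is not in $E\smallsetminus K$, and let $w'\in E\smallsetminus K$ be the node preceding it. We select one vertex for each path, as follows.
\begin{enumerate}[(a)]
\item If $w\in E$, we select $w$. Then $w\in K$, and $w\notin\partial C$ by \eqref{star}.
\item If $w\notin E$, let $G$ be the $2$-face containing $bw'$ and $bw$. Since $w'\notin K$, this face does not straddle $C$, so $G\subseteq C$. Besides $bw'$, it contains a second edge $e'$ leaving $C_j$. Neither $b$ nor $w$ is in $C_j$, so $e'\neq bw$, and therefore $b\notin e'$. We select the end of $e'$ in $\partial C_j$. By \eqref{star}, it is not adjacent to $b$ and it is not in $\partial C$.
\end{enumerate}
The vertices selected in (a) are internal nodes of different paths, so they are distinct. They are adjacent to $b$, so they differ from those selected in (b). In (b), different paths give different $2$-faces $G$. These cannot share both $b$ and the two ends of $e'$, so they give different edges $e'$, hence different vertices by \eqref{star}. We let $Y_j$ be the set of the $d-1$ selected vertices.
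\end{proof}

\noindent\emph{Step 3:} set $Y=Y_1\cup\cdots\cup Y_s$ and $R=[\,K\cup(W\smallsetminus Y)\,]$. Then $W\subseteq R$.

\begin{proof}[Proof of step 3]
We have $B\subseteq R$ and $\partial C_j\smallsetminus Y_j\subseteq R$ for all $j$. We show that $Y_j\subseteq R$ by induction on $t(j)$. So let $t=t(j)$, and assume that $\partial C_l\subseteq R$ whenever $t(l)<t$.

Suppose first that $P_t=C_i$. Then $t(i)<t$, so $\partial C_i\subseteq R$. We have $Y_j=Y(e)$ for an edge $e$ joining $C_i$ to a vertex $y\in\partial C_j$, and $y\in R$ by step 1. A $2$-face containing $e$ straddles $C_i$, so it contains two vertices of $\partial C_i$, as well as $y$. Hence it is contained in $R$, and this gives $Y_j\subseteq R$.

Suppose now that $P_t=\{b\}$ with $b\in B$. Let us check that every neighbour $z$ of $b$ is in $R$. This is clear if $z\in K\cup B$. Otherwise the edge $bz$ lies in no $2$-face straddling $C$. So it is inner, and $z\in\partial C_l$ for some $l$ with $t(l)\leq t$. If $t(l)<t$, then $z\in R$ by induction. If $t(l)=t$, then $z\notin Y_l$ by step 2, because $z$ is adjacent to $b$ and is not in $K$; so again $z\in R$.

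Thus $R$ contains $b$ and all its neighbours, hence every $2$-face containing $b$. By step 2 it contains $Y_j$.
\end{proof}

\noindent\emph{Step 4:} we have $K(C_j)\subseteq R$ for every $j$.

\begin{proof}[Proof of step 4]
A $2$-face which straddles $C_j$ contains two vertices of $\partial C_j$, and a vertex $z\notin C_j$ adjacent to a vertex of $C_j$. If $z\notin C$, then $z\in K$. If $z\in C$, then $z$ lies in $B$ or in some $\partial C_l$, so $z\in W$. By step 3, all three vertices are in $R$.
\end{proof}

We can now conclude. By induction, for each $j$ there is a set $Z_j\subseteq C_j\smallsetminus\partial C_j$ with
\[ \#Z_j=(d-1)(\dim L_j-1),\qquad Z_j\subseteq[\,K(C_j)\cup(C_j\smallsetminus Z_j)\,]. \]
Each $Z_j$ is disjoint from $W$, and also from $\partial C$, since $\partial C\cap C_j\subseteq\partial C_j$. Set $Z=Y\cup Z_1\cup\cdots\cup Z_s$. Then $Z\subseteq C\smallsetminus\partial C$ and
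\[ \#Z=(d-1)\sum_j\dim L_j=(d-1)(r-1). \]
Let $R'=[\,K\cup(C\smallsetminus Z)\,]$. Since $W\smallsetminus Y\subseteq C\smallsetminus Z$, we have $R\subseteq R'$. So by steps 3 and 4, $R'$ contains $Y$ and every $K(C_j)$. It also contains $C_j\smallsetminus Z_j$, which is a subset of $Y\cup(C\smallsetminus Z)$. Hence it contains every $Z_j$, and $Z\subseteq R'$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Choose a vertex $v$, and let $L=\{D\in\D(Q)\,|\,D(v)=0\}$. This space is saturated, and $\dim L=\rho(Q)$ because constant maps are deformations. It contains the deformation $u\mapsto u-v$, which moves every vertex other than $v$ and every edge not containing $v$. By Balinski's theorem, $L$ is a cell with support $C=V\smallsetminus\{v\}$.

Let $Z$ be given by lemma \ref{key}. It contains neither $v$ nor any neighbour of $v$. So $[V\smallsetminus Z]$ contains all the $2$-faces through $v$, that is, it contains $K(C)$. Hence it contains $Z$, and $[V\smallsetminus Z]=V$.

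It follows that a function in $\A(Q)$ is determined by its values on $V\smallsetminus Z$. By \eqref{dims} we get
\[ d+\rho^*(Q)\leq f_0-(d-1)(\rho(Q)-1), \]
which is the first inequality. The second one is the first one for $Q^*$.
\end{proof}

For toric varieties, and in particular for He's question, we obtain:

\begin{prop}\label{stage}
Let $Q$ be a rational polytope of dimension $d\geq3$ with the origin in its interior, and let $X$ and $Y$ be the toric varieties of its normal fan and of its face fan. Then
\[ \rk\Cl(Y)-\rho_Y\geq(d-1)(\rho_X-1). \]
If $f_0\leq f_{d-1}$, the Picard stage satisfies
\[ \eps\geq(d-2)(\rho_X-1). \]
Equality holds for some rational $Q$ with any prescribed value of $\rho_X$, and for some reflexive $Q$ with $\rho_X=2$.
\end{prop}

In particular $\rho_X=1$ whenever $\eps\leq d-3$. This accounts for the special role of dimension $3$ in the classification of the case $\eps=1$ in \cite{he2}.

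\begin{proof}[Proof of proposition \ref{stage}]
Since $\rk\Cl(Y)=f_0-d$, both inequalities are restatements of theorem \ref{main}. By \eqref{capped}, a capped truncation polytope of type $(a,b)$ with $b\geq a$ has $f_0\leq f_{d-1}$; it has $\rho_X=a$, $\rho_Y=b$ and $\eps=(d-2)(a-1)$.

For the reflexive example, let $\Delta=\{u\in\R^{d-1}\,|\,\ell_i(u)\leq1,\ i=1,\dotsc,d\}$ be a reflexive simplex, where the $\ell_i$ are integral linear forms. Set
\[ Q=\{(u,t)\in\R^{d-1}\times\R\ |\ -t\leq1,\ \ \ell_i(u)\leq1,\ \ \ell_i(u)+t\leq1\ \text{ for all }i\}. \]
This is the prism $\Delta\times[-1,0]$, with a pyramid of apex $(0,1)$ glued onto $\Delta\times\{0\}$. Its vertices are lattice points, so it is reflexive. It has $2d+1$ vertices and $2d+1$ facets. Lowering the bottom facet shows that $\rho(Q)\geq2$, and the indicator function of the apex shows that $\rho^*(Q)\geq2$. By theorem \ref{main} both numbers are equal to $2$, so $\eps=d-2$.
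\end{proof}

Cells also give bounds for the other face numbers:

\begin{prop}\label{faces}
Let $Q$ be a polytope of dimension $d\geq3$, and let $1\leq k\leq d-2$. Then
\[ f_k\geq\binom{d}{k+1}\rho(Q)+\binom dk,\qquad f_k\geq\binom{d}{k+1}+\binom dk\rho^*(Q). \]
\end{prop}

Capped truncation polytopes of type $(a,1)$ attain the first bound, and those of type $(1,b)$ attain the second one. The last part of the proof is modelled on Gromov's inductive argument for the lower bound theorem (\cite{gromov}, 2.4.10), in dual form.

\begin{proof}[Proof of proposition \ref{faces}]
For a linear subspace $L\subseteq\D(Q)$, let $m_k(L)$ be the number of $k$-faces moved by $L$.
\begin{claim}
If $L$ fixes some vertex, then $m_k(L)\geq\binom{d}{k+1}\dim L$ for $1\leq k\leq d-1$.
\end{claim}
\begin{proof}[Proof of the claim]
Let $k=d-1$. For each facet $F$, the class of $D(v)$ in $\R^d/\lin F$ does not depend on $v\in F$, so fixing $F$ is a single linear condition on $D$. A deformation which fixes all the facets is zero. Hence $m_{d-1}(L)\geq\dim L$.

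Let $k=1$. We can replace $L$ by a saturated space with the same graph, and then, by lemma \ref{split}, assume that $L$ is a cell. Let $r$ be its dimension and $C$ its support. Call a vertex \emph{deep} for $L$ if all its edges are moved by $L$. We show by induction on $r$ that there are at least $(d-1)(r-1)$ deep vertices.

Choose $x\in\partial C$, and let $L_j$, $C_j$ be as in lemma \ref{boundary}$\,(iii)$. Since $\Gamma_L$ is connected and $x\notin C_j$, some edge $e$ leaving $C_j$ is moved by $L$. By lemma \ref{fixed}, $e$ lies in at least $d-2$ faces of dimension $2$ moved by $L$. Each of them contains a second edge leaving $C_j$, and this edge is moved by $L$ as well. So $L$ moves at least $d-1$ edges leaving $C_j$. By lemma \ref{boundary}$\,(i)$, their ends in $\partial C_j$ are distinct, and are deep for $L$ but not for $L_j$. Adding the vertices which are deep for $L_j$, we find $(d-1)\dim L_j$ vertices of $C_j$ which are deep for $L$. Summing over $j$ completes the induction.

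Now a deep vertex lies on at least $d$ moved edges. Moreover $\partial C$ has at least $d$ vertices; they are not deep, and each lies on at least $d-1$ moved edges. Therefore
\[ 2m_1(L)\geq d(d-1)(r-1)+d(d-1)=d(d-1)r. \]

Finally let $2\leq k\leq d-2$, so that $d\geq4$. We use induction on $d$ and, for fixed $d$, on $\dim L$. We can assume $L\neq0$. Some edge joins a fixed vertex to a moved one; let $F$ be a facet containing it. Then $F$ is fixed by $L$, so the restrictions to $F$ of the elements of $L$ form a non-zero space $L_F$ of deformations of the $(d-1)$-polytope $F$. This space fixes a vertex, and it moves the same faces of $F$ as $L$ does. Let $L'$ be the kernel of the restriction. Every face meeting $F$ is fixed by $L'$.

Let $H$ be a $(k-1)$-face of $F$ moved by $L$, and choose a $k$-face $G\supset H$ which is not contained in $F$. Then $G\cap F=H$ and $\lin G\cap\lin F=\lin H$. Since $F$ is fixed and $H$ is not, $G$ is moved by $L$; and different faces $H$ give different faces $G$. Hence
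\begin{align*}
m_k(L)&\geq m_k(L')+m_k(L_F)+m_{k-1}(L_F)\\
&\geq\binom{d}{k+1}\dim L'+\left(\binom{d-1}{k+1}+\binom{d-1}{k}\right)\dim L_F
=\binom{d}{k+1}\dim L,
\end{align*}
and the claim is proved.
\end{proof}
Apply the claim to the space of deformations vanishing at a vertex $v$, which has dimension $\rho(Q)$. The $k$-faces containing $v$ are fixed, and there are at least $\binom dk$ of them. This gives the first inequality. The second one is the first one for the $(d-1-k)$-faces of $Q^*$.
\end{proof}

\begin{remark}
Two points are left open. First, within the class of reflexive polytopes we have shown that the bound $\eps\geq(d-2)(\rho_X-1)$ is attained only for $\rho_X\leq2$, and we do not claim that it is optimal in that class for larger $\rho_X$. Second, every capped truncation polytope satisfies
\[ f_k=\binom{d}{k+1}\rho+\binom dk\rho^*\qquad\text{for }1\leq k\leq d-2. \]
We expect the right hand side to be a lower bound for $f_k$ for all polytopes. Proposition \ref{faces} proves this when one of the two Picard numbers is equal to $1$.
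\end{remark}

\bigskip

\end{document}
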